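\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{claim}{Claim}[teo]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{question}[teo]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\mc}{\mathcal}
\newcommand{\con}{\subseteq}
\newcommand{\vphi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

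\title{Tall ideals, ranks of colorings, and representation on countable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Lopez-Abad, V. Olmos-Prieto and C. Uzc\'ategui-Aylwin \cite{LOU} proved that a tall ideal which is $\B$-represented in $C(K)$, for a countable compactum $K$, contains a $c$-coloring ideal, that is, the ideal generated by the homogeneous sets of a continuous coloring.

We prove the converse: every $c$-coloring ideal contains a tall ideal represented in such a space. We also find the optimal ordinal bounds in both directions. For $1\le\al<\om_1$, each tall ideal represented in $C(\om^{\om^\al}+1)$ contains a $c$-coloring ideal of rank at most $\om^\al$, and each $c$-coloring ideal of rank less than $\om^\al$ contains a tall ideal represented in $C(\om^{\om^\al}+1)$. Neither bound can be improved. Consequently, an infinite-dimensional separable $C(K)$ space is determined up to isomorphism by the tall ideals that it represents.

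Finally, we show that every non-pathological $F_\sigma$ ideal is represented in a $c_0$-saturated space, and that some tall ones have no Borel selector. This answers questions from \cite{LOU} and \cite{MMU}. There are also tall ones that have a Borel selector but contain no $c$-coloring ideal.
\end{abstract}

\maketitle

\section{Introduction}

An ideal on $\N$ is \emph{tall} if each infinite set has an infinite subset in the ideal. Ramsey's theorem is the basic source of examples, since the homogeneous sets of a coloring of $[\N]^d$ generate a tall $F_\sigma$ ideal. By a theorem of C. St. J. A. Nash-Williams \cite{NW}, the same holds for every continuous finite coloring of $[\N]^\om$. The ideals obtained in this way are the \emph{$c$-coloring ideals}. J. Greb\'ik and C. Uzc\'ategui \cite{GU} showed that they have \emph{Borel selectors}, meaning that the subset witnessing tallness can be chosen by a Borel function. They also showed that some tall $F_\sigma$ ideals have no such selector.

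Series in Banach spaces are a second source of $F_\sigma$ ideals. To a sequence $\mathbf x=(x_n)_n$ in a Banach space $E$, L. Drewnowski and I. Labuda \cite{DL} associated the ideal
\[
\B(\mathbf x):=\Big\{A\con\N:\ \sup_{F\con A\text{ finite}}\Big\|\sum_{n\in F}x_n\Big\|<\infty\Big\}.
\]
It is called a \emph{$\B$-ideal}, and is said to be \emph{$\B$-represented} in $E$. Building on work of P. Borodulin-Nadzieja, B. Farkas and G. Plebanek \cite{BFP}, J. Mart\'inez, D. Meza-Alc\'antara and C. Uzc\'ategui \cite{MMU} identified the $\B$-ideals with the non-pathological $F_\sigma$ ideals. They asked whether every tall $\B$-ideal has a Borel selector, and proved that those represented in $c_0$ do.

J. Lopez-Abad, V. Olmos-Prieto and C. Uzc\'ategui-Aylwin \cite[Theorem 6.19]{LOU} extended this to all countable compacta $K$: a tall ideal represented in $C(K)$ contains a non-pathological $c$-coloring ideal. They also found a tall ideal that is represented in $C(\om^\om+1)$ and not in $c_0$ \cite[Theorem 6.6]{LOU}. In the other direction, a $c$-coloring ideal need not be representable in any Banach space. This was proved in \cite{LOU} for the random $d$-uniform hypergraphs with $d\ge3$, and recently by P. Leonetti \cite{Leo} for the ideal $\mc R$ of the random graph.

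We show that, nevertheless, the theorem of \cite{LOU} has a converse. An ideal contains a $c$-coloring ideal exactly when it contains a tall ideal represented on a countable compactum (Corollary \ref{cor:char}). Our main result, Theorem \ref{thm:main}, is the sharp form of this equivalence. Continuous colorings have a natural ordinal rank, which is at most $d$ for colorings of $[\N]^d$. Let $E_\al:=C(\om^{\om^\al}+1)$. For countable ordinals $\al\ge1$ and $\rho$ we prove that
\begin{enumerate}[(i)]
\item every tall ideal represented in $E_\al$ contains a $c$-coloring ideal of rank at most $\rho$ if and only if $\rho\ge\om^\al$;
\item every $c$-coloring ideal of rank at most $\rho$ contains a tall ideal represented in $E_\al$ if and only if $\rho<\om^\al$.
\end{enumerate}
It follows that the separation of $c_0$ from $C(\om^\om+1)$ in \cite{LOU} is the first step of a strict hierarchy: tall ideals distinguish any two non-isomorphic infinite-dimensional separable $C(K)$ spaces (Corollary \ref{cor:class}). The positive parts of (i) and (ii) are proved in Sections \ref{sec:tall} and \ref{sec:repr}, and the examples showing optimality are built in Section \ref{sec:sharp}. The proofs do not rely on \cite[Theorem 6.19]{LOU}.

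Section \ref{sec:sat} concerns two natural attempts to extend the equivalence. The spaces $E_\al$ are $c_0$-saturated, and it is asked in the introduction of \cite{LOU} whether every tall $\B$-ideal is represented in a $c_0$-saturated space. We prove that this is so for all $\B$-ideals (Theorem \ref{thm:sat}). We then answer the question of \cite{MMU} negatively (Theorem \ref{thm:nosel}), so $c_0$-saturation cannot replace representation on a countable compactum. Finally, a tall $\B$-ideal can have a Borel selector without containing a $c$-coloring ideal (Theorem \ref{thm:sel}), so Borel selectors cannot replace colorings.

Several earlier ideas enter the proofs. The use of Dilworth's theorem comes from \cite[Theorem 5.25]{LOU}. Our averaging lemma is an ordinal version of V. Pt\'ak's lemma \cite{Ptak}, proved with repeated averages as in \cite{AMT}. The link between ranks of colorings and Borel classes is a boldface form of results of C. Jockusch \cite{Joc} and P. Clote \cite{Clo}; see also \cite{CVZ}. From J. Greb\'ik and Z. Vidny\'anszky \cite{GV} we take the devices of storing a parameter in a branch of the binary tree and of bounding a witness by the enumeration of a set. For related Nash-Williams properties of ideals, see \cite{CDU}.

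\section{Preliminaries}

Our terminology follows \cite{Kec} for descriptive set theory and \cite{LT} for Banach spaces, which are real. Ideals contain the family $\fin$ of finite sets and may be improper. The ideal generated by a family $\mc H$ and $\fin$ is $\gen{\mc H}$. We write $s\sqsubseteq X$ if $s$ is an initial segment of $X$, $s<t$ if all elements of $s$ are below all elements of $t$, and $X\con^*Y$ if $X\setminus Y$ is finite. We put
\[
X/m:=\{n\in X:n>m\},\qquad X':=X\setminus\{\min X\},\qquad [s]:=\{X\in[\N]^\om:s\sqsubseteq X\}.
\]
A \emph{selector} for a family $\mc H$ is a map $S:[\N]^\om\to[\N]^\om$ with $S(X)\con X$ and $S(X)\in\mc H$ for all $X$.

A lower semicontinuous submeasure (lscsm) $\vphi$ on $\N$ is always finite on singletons, and $\fin(\vphi):=\{A:\vphi(A)<\infty\}$. By \cite{MMU}, an ideal is a $\B$-ideal exactly when it is \emph{non-pathological}, that is, equal to $\fin(\vphi)$ for a lscsm $\vphi$ that is a supremum of measures. For a sequence $\mathbf x$ in $C(K)$, separating positive and negative terms gives
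\begin{equation}\label{eq:abs}
A\in\B(\mathbf x)\iff \sup_{z\in K}\sum_{n\in A}|x_n(z)|<\infty .
\end{equation}
It follows that if $\B(\mathbf x)$ is tall, then $\mathbf x$ is bounded and tends to $0$ pointwise.

The \emph{height} $\hgt(V)$ of a nonempty countable compactum $V$ is the largest $\xi$ such that the Cantor--Bendixson derivative $V^{(\xi)}$ is nonempty. This last derivative is finite, and we call it the \emph{top} of $V$. By the Mazurkiewicz--Sierpi\'nski theorem, an infinite $V$ is homeomorphic to $\om^{\hgt(V)}\cdot n+1$, where $n$ is the size of its top. By the theorems of Bessaga--Pe{\l}czy\'nski and Miljutin (see \cite{Sem}), $C(V)$ is isomorphic to $E_\al$ when $\om^\al\le\hgt(V)<\om^{\al+1}$, and $C(K)$ is isomorphic to $C(2^\N)$ for every uncountable metrizable compactum $K$. Note that $E_0$ is isomorphic to $c_0$. We will often use that, for $\al\ge1$, the ordinal $\om^\al$ is a limit and is closed under addition.

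A \emph{tree} is a nonempty family $T\con\fin$ closed under initial segments. All our trees are well-founded: no infinite set has all its finite initial segments in $T$. Such a tree is closed in $2^\N$. As usual,
\[
\rk_T(s):=\sup\{\rk_T(s\cup\{n\})+1:\ s<\{n\},\ s\cup\{n\}\in T\},\qquad \rk(T):=\rk_T(\emptyset).
\]
Any assignment of ordinals that strictly decreases along end-extensions bounds $\rk_T$ from above. The rank of a finite union of trees is the maximum of their ranks.

\begin{lema}\label{lem:concat}
Let $(P_s)_{s\in\fin}$ be trees of rank at most $\sigma$, and let $N\ge1$. Let $P$ consist of the sets $p_1\cup\dots\cup p_i$, where $0\le i\le N$, the sets $p_1<\dots<p_i$ are nonempty, and $p_j\in P_{p_1\cup\dots\cup p_{j-1}}$ for each $j$. Then $P$ is a tree of rank at most $\sigma\cdot N$.
\end{lema}
\begin{proof}
Give a decomposition with $i\ge1$ the value $\sigma\cdot(N-i)+\eta$, where $\eta<\sigma$ is the rank of $p_i$ in $P_{p_1\cup\dots\cup p_{i-1}}$. Give the empty decomposition the value $\sigma\cdot N$. Removing the largest point from a decomposition produces one of larger value. So it suffices to assign to each $p\in P$ the largest value of its finitely many decompositions.
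\end{proof}

A \emph{coloring} is a continuous map $c$ from $[M]^\om$ to a finite set, where $M$ is infinite and is $\N$ unless stated otherwise. An infinite set $H$ is \emph{homogeneous} if $c$ is constant on $[H]^\om$. We write $\Hom(c)$ for the family of homogeneous sets, and $\Hom_i(c)$ for those of color $i$. By \cite{NW}, every infinite subset of $M$ contains a homogeneous set. Each $\Hom_i(c)$ is closed in $[\N]^\om$, so its closure in $2^\N$ adds only finite sets, and $\gen{\Hom_i(c)}$ is $F_\sigma$.

\begin{defi}[Rank of a coloring]
Let $f$ be a continuous map from $[M]^\om$ to a discrete space. For finite $s\con M$, put $\rk(f,s):=0$ if $f$ is constant on $[s]\cap[M]^\om$, and otherwise
\[
\rk(f,s):=\sup\{\rk(f,s\cup\{n\})+1:\ n\in M,\ s<\{n\}\}.
\]
Let $\rk(f):=\rk(f,\emptyset)$. A \emph{$c$-coloring ideal of rank at most $\rho$} is an ideal $\gen{\Hom(c)}$, where $c$ is a coloring with $\rk(c)\le\rho$.
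\end{defi}

The recursion is well-founded by continuity. In the language of \cite{LOU}, $\rk(c)$ is the least rank of a front on which $c$ can be defined. In particular, $\rk(c)\le d$ exactly when $c$ is induced by a coloring of $[\N]^d$.

\begin{lema}\label{lem:rank}
Let $f,g,f_m$ be continuous maps into discrete spaces.
\begin{enumerate}[(i),wide=0pt]
\item The pair $(f,g)$ has rank at most $\max\{\rk(f),\rk(g)\}$. Restricting $f$ to a smaller cube, or applying a function to its values, does not increase the rank.
\item If $s\con[0,m]$, then $Y\mapsto f(s\cup Y)$ has rank at most $\rk(f,s)$ on $[\N/m]^\om$.
\item If each $f_m$ is defined on $[\N/m]^\om$, then $X\mapsto f_{\min X}(X')$ has rank at most $\sup_m(\rk(f_m)+1)$.
\item If $f(X)=f(X')$ for all $X\in[H]^\om$, then $f$ is constant on $[H]^\om$.
\end{enumerate}
\end{lema}
\begin{proof}
Parts (i)--(iii) follow by induction from the definition. For (iv), given $X\in[H]^\om$, choose a nonempty $s\sqsubseteq X$ with $f$ constant on $[s]$, and let $Y:=H/\max s$. Then $f(X)=f(s\cup Y)=f(Y)=f(H)$.
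\end{proof}

\begin{defi}[The diagonal coloring]
Given colorings $c_m$ of $[\N/m]^\om$, $m\in\N$, their \emph{diagonal coloring} $\Delta:[\N]^\om\to2$ is defined by $\Delta(X)=1$ exactly when $c_{\min X}(X')=c_{\min X}(X'')$.
\end{defi}

\begin{lema}\label{lem:diag}
We have $\rk(\Delta)\le\sup_m(\rk(c_m)+2)$. An infinite set $H$ is $\Delta$-homogeneous exactly when $H/m\in\Hom(c_m)$ for every $m\in H$.
\end{lema}
\begin{proof}
Lemma \ref{lem:rank} gives the bound, and shows that the sets described are the homogeneous sets of color $1$. Every infinite set contains one of them, by repeated use of Nash-Williams' theorem. Hence there are no homogeneous sets of color $0$.
\end{proof}

\section{\texorpdfstring{Tall ideals in $C(K)$, $K$ countable}{Tall ideals in C(K), K countable}}\label{sec:tall}

In this section we find a coloring of rank at most $\om^\al$ for each tall ideal represented in $E_\al$. We approximate a submeasure attached to the ideal by simpler ones, each of which is stabilized by a coloring of rank less than $\om^\al$. The same approximation will give a lower bound in Section \ref{sec:sharp}.

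\begin{prop}\label{prop:structure}
Let $1\le\al<\om_1$, and let $\mc J$ be a tall ideal represented in $E_\al$. There are lscsms $\vphi_0\le\vphi_1\le\dots\le\vphi$ and colorings $e_n$ of rank less than $\om^\al$ with the following properties.
\begin{enumerate}[(i),wide=0pt]
\item $\mc J\con\fin(\vphi)$, and $\vphi(\{j\})\le1$ for all $j$.
\item If $A$ is the union of nonempty finite sets $C_0<C_1<\cdots$ and $q_j:=\max C_j$, then
\[
\vphi(A)\le\sup_j\big(\vphi(C_j)+\vphi_{q_j}(A/q_j)\big).
\]
\item If $H\in\Hom(e_n)$, then $\vphi_n(H)\le\vphi_n(Y)+1$ for every $Y\in[H]^\om$.
\item If $H\in\Hom(e_n)$, then every $A\con H$ with $\vphi(A)<\infty$ is in $\mc J$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K:=\om^{\om^\al}+1$. By \eqref{eq:abs}, we may write $\mc J=\B(\mathbf x)$ with $x_j\in C(K)$, $0\le x_j\le1$ and $x_j\to0$ pointwise. Enumerate $K=\{z_i\}_i$ so that $z_0=\max K$, and put
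\[
\vep_j:=2^{-j}+\sum_i2^{-i}x_j(z_i),\qquad \delta_j:=\vep_j+\sqrt{\vep_j},\qquad V_j:=\{z\in K:x_j(z)\ge\delta_j\}.
\]
Then $\delta_j\to0$. Since $x_j(z_i)\le2^i\vep_j$, each point lies in only finitely many of the closed sets $V_j$, and $z_0$ lies in none. In particular, $L_n:=\{0\}\cup V_0\cup\dots\cup V_n$ has height less than $\om^\al$. Define
\[
\mu_z(A):=\sum_{j\in A}\max\{x_j(z)-\delta_j,0\},\qquad \vphi:=\sup_{z\in K}\mu_z,\qquad \vphi_n:=\sup_{z\in L_n}\mu_z .
\]
Clearly (i) holds, and
\begin{equation}\label{eq:delta}
\text{if $\vphi(A)<\infty$ and $\textstyle\sum_{j\in A}\delta_j<\infty$, then $A\in\mc J$.}
\end{equation}
For (ii), fix $z$ with $\mu_z\neq0$ and let $j$ be least such that $z\in L_{q_j}$. Then $\mu_z(C_i)=0$ for $i<j$, so $\mu_z(A)\le\vphi(C_j)+\vphi_{q_j}(A/q_j)$.

Now fix $n$. For finite $t$, let $V_t:=L_n\cap\bigcap_{j\in t}V_j$. Choose $h(m)>m$ so large that, for all $j\ge h(m)$, we have $\delta_j\le2^{-m}$ and $V_j$ misses the top of every nonempty $V_t$ with $t\con[0,m]$. Call a set \emph{sparse} if $j\ge h(m)$ for any two of its elements $m<j$. The sequence $(\delta_j)_j$ is summable over every sparse set.

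Let $G$ be the family of finite sparse $t$ with $V_t\ne\emptyset$. If $\emptyset\ne t<\{j\}$ and $t\cup\{j\}\in G$, then $V_{t\cup\{j\}}$ is a closed subset of $V_t$ missing its top, so it has smaller height. Hence $G$ is a tree of rank at most $\hgt(L_n)+1$. Let $t(X)$ be the shortest initial segment of $X$ that is not in $G$, and put
\[
f(X):=\lceil\vphi_n(t(X))\rceil .
\]
Then $\rk(f)\le1+\rk(G)<\om^\al$. Let $e_n(X):=1$ if $\min X'\ge h(\min X)$ and $f(X)=f(X')$, and $e_n(X):=0$ otherwise. By Lemma \ref{lem:rank}, $\rk(e_n)<\om^\al$, and $\Hom_1(e_n)$ consists of the infinite sparse sets $H$ such that $f$ is constant on $[H]^\om$.

Every infinite set contains an infinite sparse $Y\in\mc J$. On $[Y]^\om$ the map $f$ is bounded by $\lceil\vphi(Y)\rceil$, so $Y$ has a subset in $\Hom_1(e_n)$. Therefore $\Hom(e_n)=\Hom_1(e_n)$, and (iv) follows from \eqref{eq:delta}.

To prove (iii), let $v$ be the value of $f$ on $[H]^\om$. For $z\in L_n$, the set $t:=\{j\in H:z\in V_j\}$ belongs to $G$. Taking $X\in[H]^\om$ with $t\sqsubseteq X$, we get $\mu_z(H)=\mu_z(t)\le\vphi_n(t(X))\le v$. Thus $\vphi_n(H)\le v$. On the other hand, $\vphi_n(Y)\ge\vphi_n(t(Y))>v-1$ for every $Y\in[H]^\om$.
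\end{proof}

\begin{teo}\label{thm:upper}
Let $1\le\al<\om_1$. Every tall ideal $\mc J$ represented in $E_\al$ contains a $c$-coloring ideal of rank at most $\om^\al$.
\end{teo}
\begin{proof}
Let $\Delta$ be the diagonal coloring of the colorings $e_n$ of Proposition \ref{prop:structure}. Its rank is at most $\om^\al$. Given $H\in\Hom(\Delta)$, choose an infinite $Y\con H$ in $\mc J$. For $n\in H$ we have $H/n\in\Hom(e_n)$, so
\[
\vphi_n(H/n)\le\vphi_n(Y/n)+1\le\vphi(Y)+1 .
\]
Part (ii), applied to the partition of $H$ into singletons, gives $\vphi(H)\le\vphi(Y)+2<\infty$. By (iv), $H'\in\mc J$, and hence $H\in\mc J$.
\end{proof}

\section{Representing coloring ideals on countable compacta}\label{sec:repr}

We turn to the converse. Since $\gen{\Hom(c)}$ may be pathological, we first pass to a smaller $c$-coloring ideal. Its generators are a strong form of the end-homogeneous sets from the usual proofs of Ramsey's theorem.

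\subsection{Canonical sets}

\begin{defi}[Canonical sets, canonical refinement]
Let $c$ be a coloring. An infinite set $H$ is \emph{$c$-canonical} if, for every $m\in H$ and every nonempty $s\con[0,m]$, the map $Y\mapsto c(s\cup Y)$ is constant on $[H/m]^\om$. This constant does not depend on $m$, and we denote it by $\ell_H(s)$. The \emph{canonical refinement} $c^\sharp$ is the diagonal coloring of the colorings
\[
Y\in[\N/m]^\om\longmapsto\big(c(s\cup Y)\big)_{\emptyset\ne s\con[0,m]} .
\]
\end{defi}

It is essential that $s$ ranges over all nonempty subsets of $[0,m]$, and not only over subsets of $H$.

\begin{prop}\label{prop:sharp}
The $c^\sharp$-homogeneous sets are the $c$-canonical sets, and they belong to $\gen{\Hom(c)}$. Moreover $\rk(c^\sharp)\le\rk(c)+1$, and $\rk(c^\sharp)\le\rk(c)$ if $\rk(c)$ is a limit ordinal.
\end{prop}
\begin{proof}
If $c$ is constant, so is $c^\sharp$. Otherwise $\rk(c,s)<\rk(c)$ for all nonempty $s$. So Lemmas \ref{lem:rank} and \ref{lem:diag} give the description of $\Hom(c^\sharp)$ and the bounds. If $H$ is canonical, then for each color $i$ the set $\{m\in H:\ell_H(\{m\})=i\}$ is finite or $c$-homogeneous.
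\end{proof}

\subsection{Measures with supports of small rank}

To represent an ideal on a countable compactum, we will witness that a set is outside the ideal by measures whose supports lie in trees of controlled rank.

\begin{lema}\label{lem:criterion}
Let $1\le\al<\om_1$ and $\mc I=\gen{\mc H}$. Suppose that for each $k\ge1$ there is a tree $P_k$ of rank less than $\om^\al$ with the following property. For every $A\notin\mc I$ there is a measure $\mu$ such that $\supp\mu\in P_k$, $\supp\mu\con A$, $\mu(A)\ge k$, $\mu(\{j\})\le1$ for all $j$, and $\mu(H)\le2$ for all $H\in\mc H$. Then $\mc I$ is represented in $E_\al$.
\end{lema}
\begin{proof}
Let $P:=\bigcup_{k\ge1}\{p\in P_k:p\con\N/k\}$. This is a tree. Only finitely many $k$ contribute extensions of a given nonempty $p\in P$, so $\rk_P(p)<\om^\al$. Let
\[
K:=\Big\{z\in\prod_{j\in\N}\big(2^{-j}\mathbb Z\cap[0,1]\big):\ \supp z\in P,\ \ \sum_{j\in H}z(j)\le4\text{ for all }H\in\mc H\Big\}.
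\]
The factors are finite, so $z\mapsto\supp z$ is continuous, and $K$ is compact and countable. If $w\in K$ is close enough to $z\in K$ and different from it, then $\supp z$ is a proper initial segment of $\supp w$. By induction, $z\in K^{(\xi)}$ implies $\rk_P(\supp z)\ge\xi$. Thus $K^{(\om^\al)}\con\{0\}$. It follows that $K$ is homeomorphic to a clopen subset of $\om^{\om^\al}+1$, and $C(K)$ embeds isometrically in $E_\al$.

Define $x_j\in C(K)$ by $x_j(z):=z(j)$. Clearly $\mc I\con\B(\mathbf x)$. Given $A\notin\mc I$ and $k$, take the measure $\mu$ provided for $k$ and $A/k$, and put $z(j):=2^{-j}\lceil2^j\mu(\{j\})\rceil$. This rounding preserves the support and adds at most $2$ to the mass. Hence $z\in K$ and $\sum_{j\in A}x_j(z)\ge k$. As $k$ is arbitrary, $A\notin\B(\mathbf x)$.
\end{proof}

The measures will come from the following version of Pt\'ak's lemma \cite{Ptak}; compare \cite{AMT}. Convex combinations that are small on a compact family are also used in \cite{Leo}, where no bound on the supports is needed. A \emph{$k$-block sequence} is a sequence $C_0<C_1<\cdots$ of sets of size $k$. An \emph{average} of it is a convex combination, with strictly positive coefficients, of the uniform probabilities on $C_0,\dots,C_{l-1}$, for some $l\ge1$.

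\begin{lema}\label{lem:ptak}
Let $1\le\al<\om_1$, $\rho<\om^\al$, $k\ge1$ and $\vep>0$. There is $\sigma<\om^\al$ with the following property. For every tree $T$ of rank at most $\rho$ there is a tree $P$ of rank at most $\sigma$ such that every $k$-block sequence has an average $\nu$ with $\supp\nu\in P$ and $\nu(t)\le\vep$ for all $t\in T$.
\end{lema}
\begin{proof}
We use induction on $\al$. If $\al=1$, the members of $T$ have at most $\rho$ elements. Take $l>\rho/\vep$, the uniform probability on the first $l$ blocks, and $P:=[\N]^{\le kl}$. The limit case is immediate.

Let $\al=\gamma+1$ with $\gamma\ge1$. Choose integers $n$ and $N$ with $\rho<\om^\gamma\cdot n$ and $N\ge2n/\vep$, and put $\sigma:=\om^\gamma\cdot N$. For $s\in T$, write $\rk_T(s)=\om^\gamma\cdot\lambda(s)+\eta(s)$ with $\lambda(s)<n$ and $\eta(s)<\om^\gamma$. The tree
\[
T_s:=\{u:\ s<u,\ s\cup u\in T,\ \lambda(s\cup u)=\lambda(s)\}
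\]
has rank at most $\eta(s)$. For $p\in\fin$, let $T^p$ be the union of the trees $T_s$ with $s\in T$ and $s\con[0,\max p]$, where $T^\emptyset:=T_\emptyset$. This is a finite union, so $\rk(T^p)<\om^\gamma$. The inductive hypothesis gives a tree $P_p$ of rank less than $\om^\gamma$ that works for $T^p$, $k$ and $\vep/2$. Let $P$ be obtained from $(P_p)_p$ and $N$ by Lemma \ref{lem:concat}. Then $\rk(P)\le\sigma$.

Given a $k$-block sequence, choose $\nu_1,\dots,\nu_N$ with supports $p_1<\dots<p_N$ as follows. With $p:=p_1\cup\dots\cup p_{i-1}$, let $\nu_i$ be an average of the blocks above $p$ such that $p_i\in P_p$ and $\nu_i(u)\le\vep/2$ for all $u\in T^p$. Then $\nu:=\frac1N\sum_i\nu_i$ is an average of the given sequence, and $\supp\nu\in P$.

Fix $t\in T$, and let $s_0:=\emptyset$ and $s_i:=t\cap[0,\max p_i]$. The integers $\lambda(s_i)$ do not increase, so $\lambda(s_i)\ne\lambda(s_{i-1})$ for fewer than $n$ indices $i$. For every other $i$ we have $s_i\setminus s_{i-1}\in T_{s_{i-1}}$, and so $\nu_i(t)=\nu_i(s_i\setminus s_{i-1})\le\vep/2$. Hence $\nu(t)\le n/N+\vep/2\le\vep$.
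\end{proof}

\subsection{The representation of the canonical refinement}

\begin{teo}\label{thm:repr}
Let $1\le\al<\om_1$, and let $c$ be a coloring of rank less than $\om^\al$. Then $\mc I:=\gen{\Hom(c^\sharp)}$ is represented in $E_\al$. In particular, it is non-pathological.
\end{teo}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion} for the family of canonical sets. For $q\in\N$, let $T^q$ consist of the finite sets $u\con\N/q$ such that either $\#u\le1$, or $c$ is not constant on $[s\cup u']$ for some nonempty $s\con[0,q]$. The ordinal $\max_s\rk(c,s\cup u')$ strictly decreases along the nonempty members of $T^q$. So $T^q$ is a tree of rank at most $\rk(c)+1$.

Fix $k\ge1$. Lemma \ref{lem:ptak} gives $\sigma<\om^\al$ and, for each $q$, a tree $P^q$ of rank at most $\sigma$ that works for $T^q$, $k$ and $\vep=1/k^2$. Apply Lemma \ref{lem:concat} with $N=k$ to the trees $(P^{\max s})_{s\in\fin}$, where $\max\emptyset:=0$. We obtain a tree $P_k$ of rank at most $\sigma\cdot k<\om^\al$.

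Let $A\notin\mc I$, and choose an ultrafilter $\mc U$ that contains $A$ and is disjoint from $\mc I$. Define $\ell(s)$ for nonempty finite $s$ by recursion on $\rk(c,s)$. If $c$ is constant on $[s]$, let $\ell(s)$ be its value there. Otherwise let $\ell(s):=\lim_{n\to\mc U}\ell(s\cup\{n\})$. The sets
\[
D_m:=\{n>m:\ \ell(s\cup\{n\})=\ell(s)\text{ for all nonempty }s\con[0,m]\}
\]
decrease with $m$ and belong to $\mc U$. Write $m\prec n$ if $n\in D_m$. This is a strict partial order. Adding one point at a time, we see that
\begin{equation}\label{eq:chain}
\ell(s\cup u)=\ell(s)\quad\text{whenever $\emptyset\ne s\con[0,m]$ and $u\con D_m$ is a finite $\prec$-chain.}
\end{equation}
By \eqref{eq:chain} and the continuity of $c$, every infinite $\prec$-chain is canonical. So all chains are in $\mc I$.

The set $A\cap D_m$ is in $\mc U$, and hence it is not a finite union of chains. By Dilworth's theorem, it contains an antichain of size $k$. We can therefore choose antichains $C_0\con A\cap D_0$ and $C_{j+1}\con A\cap D_{\max C_j}$, each of size $k$. They form a $k$-block sequence in which points of different blocks are $\prec$-comparable.

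Put $q_0:=0$. For $i=1,\dots,k$, choose an average $\nu_i$ of the blocks above $q_{i-1}$ such that
\[
p_i:=\supp\nu_i\in P^{q_{i-1}}\quad\text{and}\quad\nu_i(u)\le1/k^2\text{ for all }u\in T^{q_{i-1}},
\]
and let $q_i:=\max p_i$. Note that $p_i\con D_{q_{i-1}}$. The measure $\mu:=\nu_1+\dots+\nu_k$ has mass $k$, its atoms have mass at most $1$, and its support is a subset of $A$ that belongs to $P_k$.

\begin{claim}
If $H$ is canonical and $\nu_i(H)>1/k$, then $\nu_j(H)\le1/k$ for all $j<i$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $q:=q_{i-1}$. Form $u$ by choosing one point of $H$ from each block of $p_i$ that meets $H$. Then $u\con D_q$ is a chain, and $\nu_i(u)\ge\nu_i(H)/k>1/k^2$. Thus $u\notin T^q$.

Let $s\con[0,q]$ be nonempty. Then $c$ is constant on $[s\cup u']$, and by \eqref{eq:chain} its value there is $\ell(s)$. This value is also $\ell_H(s)$, because $\min u\in H$, $s\con[0,\min u]$ and $u'\con H/\min u$. Hence $\ell$ and $\ell_H$ agree on the nonempty subsets of $[0,q]$.

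Now let $m<n\le q$ be in $H$, and let $s\con[0,m]$ be nonempty. Then
\[
\ell(s\cup\{n\})=\ell_H(s\cup\{n\})=c\big(s\cup\{n\}\cup (H/n)\big)=\ell_H(s)=\ell(s).
\]
So $m\prec n$. Therefore $H$ meets each of the antichains that make up $p_1,\dots,p_{i-1}$ in at most one point, and the claim follows.
\end{proof}
Thus, for a canonical set $H$, at most one $i$ satisfies $\nu_i(H)>1/k$. Hence $\mu(H)\le1+(k-1)/k\le2$, as required.
\end{proof}

\section{Ranks of colorings vs heights of compacta}\label{sec:sharp}

We now show that the bounds in Theorems \ref{thm:upper} and \ref{thm:repr} are optimal. Both examples rest on a comparison between ranks of colorings and Borel classes.

\subsection{Colorings and Borel classes}

A map between separable metrizable spaces has \emph{class $\xi$} if preimages of open sets are $\mathbf\Sigma^0_{1+\xi}$. Preimages of $\mathbf\Sigma^0_{1+\eta}$ sets are then $\mathbf\Sigma^0_{1+\xi+\eta}$. So the maps of class less than $\om^\al$ are closed under composition. A map into a countable product has class $\xi$ if all its coordinates do. The next two lemmas are boldface versions of bounds from \cite{Joc,Clo}, and the first refines the selector theorem of \cite{GU}. We prove them in the form that we need.

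\begin{lema}\label{lem:selector}
Let $1\le\al<\om_1$. If $e$ is a coloring of rank $\rho<\om^\al$, then $\Hom(e)$ has a selector of class less than $\om^\al$.
\end{lema}
\begin{proof}
Suppose that $(Z_i)_i$ is a sequence of sets whose finite intersections are infinite. Its \emph{greedy pseudo-intersection} is the set whose $i$-th point is the least point of $Z_0\cap\dots\cap Z_i$ above those already chosen. It depends continuously on the sequence.

Let $F_\xi:=\{s:\rk(e,s)=\xi\}$. Given $X$, we define by recursion on $\xi\le\rho$ a $\con^*$-decreasing sequence of infinite sets $X_\xi\con X$, and colors $\ell(s)$ for $s\in F_\xi$. Let $X_0:=X$, and for $s\in F_0$ let $\ell(s)$ be the value of $e$ on $[s]$.

At a stage $\xi>0$, let $Z$ be the greedy pseudo-intersection of $(X_\eta)_{\eta<\xi}$, listed in a fixed way. Fix a list $(s_i)_i$ of $F_\xi$. Repetitions are allowed in both lists. Choose successively $\ell(s_i)$ to be the least color for which
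\[
Z_i:=\{n\in Z:\ s_j<\{n\}\text{ and }\ell(s_j\cup\{n\})=\ell(s_j)\text{ for all }j\le i\}
\]
is infinite. Let $X_\xi$ be the greedy pseudo-intersection of $(Z_i)_i$.

Each $\ell(s_i)$ is decided by finitely many $\mathbf\Pi^0_2$ conditions on the data of the earlier stages, and $X_\xi$ depends continuously on those data and the new colors. So each stage is a map of class $2$ of the earlier ones. By induction, the data of stage $\xi$ depend on $X$ through a map of class $2\cdot(\xi+1)$.

For every finite $s$, we have $\ell(s\cup\{n\})=\ell(s)$ for all but finitely many $n\in X_\rho$. Let $n_i$ be the least point of $X_\rho$ above $n_0,\dots,n_{i-1}$ such that $\ell(s\cup\{n_i\})=\ell(s)$ for all $s\con\{n_0,\dots,n_{i-1}\}$. Then $\{n_i\}_i$ is homogeneous of color $\ell(\emptyset)$, and it depends continuously on $(X_\rho,\ell)$. This selector has class $2\cdot(\rho+1)<\om^\al$.
\end{proof}

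From now on, fix a bijective enumeration $(\tau_n)_n$ of $2^{<\om}$. For $a\in2^\N$, let
\[
b_a:=\{n:\tau_n\text{ is an initial segment of }a\}.
\]
The map $a\mapsto b_a$ is continuous, and its values are pairwise almost disjoint.

\begin{lema}\label{lem:code}
For every $\mathbf\Sigma^0_\xi$ set $Z\con2^\N$ there is a coloring $c_Z:[\N]^\om\to2$ of rank at most $1+\xi$ such that, for all $a$, every $c_Z$-homogeneous subset of $b_a$ has color $\mathbf 1_Z(a)$.
\end{lema}
\begin{proof}
For clopen $Z$, the coloring $c_Z(X):=\mathbf 1_Z(\tau_{\min X}{}^\frown000\ldots)$ works and has rank at most $1$. To pass to a complement, exchange the colors. A $\mathbf\Sigma^0_\xi$ set $Z$ is the increasing union of sets $Z_n$ that are clopen or are $\mathbf\Pi^0_{\xi_n}$ with $\xi_n<\xi$. Put $c_Z(X):=c_{Z_{\min X}}(X')$. By induction and Lemma \ref{lem:rank}, this has rank at most $1+\xi$. If $H\con b_a$ is homogeneous of color $i$, then $H/n\in\Hom_i(c_{Z_n})$ for all $n\in H$. So $\mathbf 1_{Z_n}(a)=i$ for all $n\in H$, and $\mathbf 1_Z(a)=i$.
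\end{proof}

\subsection{A tall ideal with no coloring of small rank}

\begin{prop}\label{prop:low1}
For every $1\le\al<\om_1$ there is a tall ideal represented in $E_\al$ that contains no $c$-coloring ideal of rank less than $\om^\al$.
\end{prop}
\begin{proof}
Choose ordinals $1\le\xi_i<\om^\al$ with supremum $\om^\al$, and sets $Z_i\con2^\N$ in $\mathbf\Sigma^0_{\xi_i}\setminus\mathbf\Pi^0_{\xi_i}$. By Theorem \ref{thm:repr}, the tall ideal $\mc J_i:=\gen{\Hom(c_{Z_i}^\sharp)}$ is represented by a sequence $(x^i_n)_n$ in the unit ball of $E_\al$. Place $x^i_n$ in the $i$-th coordinate of the $c_0$-sum $c_0(E_\al)$, and let $\mc J$ be the ideal on $\N\times\N$ represented by all these vectors. The space $c_0(E_\al)$ embeds in $C(\om^{\om^\al+1}+1)$, which is isomorphic to $E_\al$.

The restriction of $\mc J$ to the $i$-th column is $\mc J_i$, and $\mc J$ contains every set that meets each column in at most one point. So $\mc J$ is tall. We identify $\N\times\N$ with $\N$.

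Suppose that $\mc J$ contains a $c$-coloring ideal of rank less than $\om^\al$. By Lemma \ref{lem:selector}, $\mc J$ has a selector $S$ of some class $\xi<\om^\al$. Put
\[
S_i(a):=\{n:(i,n)\in S(\{i\}\times b_a)\}.
\]
This is an infinite subset of $b_a$ that belongs to $\gen{\Hom(c_{Z_i})}$. Up to a finite set, it is therefore a finite union of homogeneous subsets of $b_a$, all of which have color $\mathbf 1_{Z_i}(a)$. Consequently
\[
a\in Z_i\iff S_i(a)\in\gen{\Hom_1(c_{Z_i})}.
\]
The ideal on the right is $F_\sigma$, and $S_i$ has class $\xi$. So every $Z_i$ is $\mathbf\Sigma^0_{1+\xi+1}$, which is false when $\xi_i>1+\xi+1$.
\end{proof}

\subsection{\texorpdfstring{A coloring ideal with no tall subideal in $E_\al$}{A coloring ideal with no tall subideal in E alpha}}

\begin{prop}\label{prop:low2}
For every $1\le\al<\om_1$ there is a $c$-coloring ideal of rank at most $\om^\al$ that contains no tall ideal represented in $E_\al$.
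\end{prop}
\begin{proof}
Fix a homeomorphism $a\mapsto((a)_j)_j$ of $2^\N$ onto $(2^\N)^\N$. For $1\le\xi<\om^\al$, fix a $\mathbf\Sigma^0_\xi$ set $W_\xi\con2^\N\times\mc P(\N)\times\N$ that is universal for the $\mathbf\Sigma^0_\xi$ subsets of $\mc P(\N)\times\N$ \cite[22.3]{Kec}. Put $F_\xi(p,Y):=\{n:(p,Y,n)\in W_\xi\}$. Consider the least family of maps $2^\N\to\mc P(\N)$ that contains $a\mapsto b_a$ and, together with each $f$, all the maps
\[
a\mapsto F_\xi((a)_j,f(a))\qquad(1\le\xi<\om^\al,\ j\in\N).
\]
This family is countable, say $\{f_i\}_i$, and each $f_i$ has class less than $\om^\al$. Let
\[
\mc M_a:=\{f_i(a):i\in\N\}\cap[b_a]^\om .
\]
Every map $G:[\N]^\om\to[\N]^\om$ of class less than $\om^\al$ agrees with some $F_\xi(p,\cdot)$. By coding countably many parameters $p$ in $a$, we obtain the following.
\begin{enumerate}
\item[$(*)$] Given countably many such maps $G$, all satisfying $G(Y)\con Y$, there is $a$ such that $\mc M_a$ is closed under all of them.
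\end{enumerate}

For fixed $i$, the sets $Z_{i,n}:=\{a:n\in f_i(a)\}$ are all $\mathbf\Sigma^0_\xi$ for a single $\xi<\om^\al$. So $c_i(X):=c_{Z_{i,\min X}}(X')$ has rank less than $\om^\al$. If $H\con b_a$ is $c_i$-homogeneous, then by Lemma \ref{lem:code} its color equals $\mathbf 1_{f_i(a)}(n)$ for every $n\in H$. Let $c$ be the diagonal coloring of the colorings $(c_0,\dots,c_m)$, $m\in\N$. Then $\rk(c)\le\om^\al$, and we have the following.
\begin{enumerate}
\item[$(**)$] If $H\con b_a$ is $c$-homogeneous, $m\in H$ and $i\le m$, then $H/m$ is contained in $f_i(a)$ or is disjoint from it.
\end{enumerate}

Suppose that $\mc J\con\gen{\Hom(c)}$ is tall and represented in $E_\al$. Take $\vphi$, $\vphi_n$ and $e_n$ from Proposition \ref{prop:structure}, and let $S_n$ be the selector for $\Hom(e_n)$ given by Lemma \ref{lem:selector}. Write $Y^0$ and $Y^1$ for the sets of elements of $Y$ in even and in odd positions. By $(*)$, fix $a$ such that $\mc M:=\mc M_a$ is closed under all the maps $S_n$, $Y\mapsto Y/n$, $Y\mapsto Y^0$ and $Y\mapsto Y^1$.

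\begin{claim}
There are $k\in\N$ and $X\in\mc M$ such that, for every $n$, every $Y\in\mc M$ with $Y\con X$ has a subset $Z\in\mc M$ with $\vphi_n(Z)\le k$.
\end{claim}
\begin{proof}[Proof of Claim]
Otherwise, starting from $b_a$, we can choose $X_0\supseteq X_1\supseteq\cdots$ in $\mc M$ and integers $n_k$ such that $\vphi_{n_k}(Z)>k$ for all $Z\in\mc M$ with $Z\con X_k$. Applying $S_{n_k}$ at step $k$, we may also require $X_k\in\Hom(e_{n_k})$. By Proposition \ref{prop:structure}(iii), $\vphi(Y)>k-1$ for \emph{every} infinite $Y\con X_k$. So a pseudo-intersection of $(X_k)_k$ has no infinite subset in $\fin(\vphi)$. This contradicts the tallness of $\mc J$.
\end{proof}

Fix such $k$ and $X$. Replacing $X$ by $S_0(X)$, we may assume that every subset of $X$ with finite $\vphi$ is in $\mc J$. Let $\mc M^*:=\mc M\cap[X]^\om$.

Every $Y\in\mc M^*$ has an infinite subset on which $\vphi$ is at most $k+1$. Indeed, let $Z_0:=Y$, put $m_j:=\min Z_j$, and choose $Z_{j+1}\in\mc M^*$ with $Z_{j+1}\con Z_j/m_j$ and $\vphi_{m_j}(Z_{j+1})\le k$. Then $\vphi(\{m_j\}_j)\le k+1$ by Proposition \ref{prop:structure}(ii).

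We now construct sets $Y_j\in\mc M^*$ and finite sets $C_j$, starting with $Y_0:=X$. Given $Y_j$, fix $i_j$ with $Y_j^0=f_{i_j}(a)$. Choose
\[
C_j\con Y_j^0/i_j\quad\text{with}\quad\#C_j=j+1\quad\text{and}\quad\vphi(C_j)\le k+1 .
\]
Put $q_j:=\max C_j$, and choose $Y_{j+1}\in\mc M^*$ with $Y_{j+1}\con Y_j^1/q_j$ and $\vphi_{q_j}(Y_{j+1})\le k$. Let $A:=\bigcup_jC_j$. Since $A/q_j\con Y_{j+1}$, Proposition \ref{prop:structure}(ii) gives $\vphi(A)\le2k+1$. Hence $A\in\mc J$.

Let $H\con A$ be $c$-homogeneous. If $H$ contained two points $m<n$ of some $C_j$, then $H/m$ would contain both $n\in f_{i_j}(a)$ and points of $Y_j^1$. As $m>i_j$, this contradicts $(**)$. So $H$ meets each $C_j$ in at most one point. Since $\#C_j\to\infty$, it follows that $A\notin\gen{\Hom(c)}$, a contradiction.
\end{proof}

For $c_0$, the corresponding example is given by the $\Q$-colorings of \cite{LOU}.

\begin{prop}\label{prop:c0}
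Let $\theta:\N\to\Q$ be a bijection, and let $\mc G$ be the ideal generated by the sets on which $\theta$ is monotone. Then $\mc G$ is a $c$-coloring ideal of rank at most $2$ that contains no tall ideal represented in $c_0$.
\end{prop}
\begin{proof}
The ideal $\mc G$ comes from coloring a pair $m<n$ according to whether $\theta(m)<\theta(n)$. Suppose that $\B(\mathbf x)\con\mc G$ is tall, with $x_n\in c_0$. We may assume that $x_n\ge0$. Put $\vphi(A):=\sup_i\sum_{n\in A}x_n(i)$.

For each real $r$ there is an infinite $H_r\in\B(\mathbf x)$ along which $\theta$ decreases to $r$. For some $k$, uncountably many $r$ satisfy $\vphi(H_r)\le k$, and among them we find $r_0<r_1<\cdots$. Choose finite sets $C_0<C_1<\cdots$ and integers $0=l_0<l_1<\cdots$ such that $C_j\con H_{r_j}$, $\#C_j=j+1$, $\theta(C_j)\con(r_j,r_{j+1})$, and
\[
\sum_{n\in C_j}x_n(i)\le2^{-j}\quad\text{for all }i\notin[l_j,l_{j+1}).
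\]
This is possible because $\sum_{n\in H_{r_j}}x_n(i)<\infty$ for each $i$, and each $x_n$ is in $c_0$. The set $A:=\bigcup_jC_j$ satisfies $\vphi(A)\le k+2$. However, a subset of $A$ on which $\theta$ decreases lies in a single $C_j$, and one on which $\theta$ increases meets each $C_j$ at most once. So $A\notin\mc G$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{An ideal classification of the spaces $C(K)$}{An ideal classification of the spaces C(K)}}

We can now put the pieces together.

\begin{teo}\label{thm:main}
Let $1\le\al<\om_1$ and $\rho<\om_1$.
\begin{enumerate}[(i),wide=0pt]
\item Every tall ideal $\B$-represented in $C(\om^{\om^\al}+1)$ contains a $c$-coloring ideal of rank at most $\rho$ if and only if $\rho\ge\om^\al$.
\item Every $c$-coloring ideal of rank at most $\rho$ contains a tall ideal $\B$-represented in $C(\om^{\om^\al}+1)$ if and only if $\rho<\om^\al$.
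\end{enumerate}
In both cases, when the inequality holds, the smaller ideal can be taken to be a non-pathological $c$-coloring ideal.
\end{teo}
\begin{proof}
Part (i) follows from Theorem \ref{thm:upper} and Proposition \ref{prop:low1}. If $\rk(c)\le\om^\al$, then $\rk(c^\sharp)\le\om^\al$ by Proposition \ref{prop:sharp}, and $\gen{\Hom(c^\sharp)}$ is represented in $E_{\al+1}$. So the subideal in (i) can be taken non-pathological. Part (ii) follows from Proposition \ref{prop:sharp}, Theorem \ref{thm:repr} and Proposition \ref{prop:low2}.
\end{proof}

\begin{coro}\label{cor:char}
The following are equivalent for an ideal $\mc I$.
\begin{enumerate}[(i),wide=0pt]
\item $\mc I$ contains a $c$-coloring ideal.
\item $\mc I$ contains a non-pathological $c$-coloring ideal.
\item $\mc I$ contains a tall ideal represented in $C(K)$ for some countable compactum $K$.\qed
\end{enumerate}
\end{coro}

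\begin{coro}\label{cor:class}
Let $K$ and $L$ be infinite metrizable compacta. Then $C(K)$ embeds isomorphically in $C(L)$ exactly when every tall ideal represented in $C(K)$ is also represented in $C(L)$. The two spaces are isomorphic exactly when they represent the same tall ideals.
\end{coro}
\begin{proof}
Put $E_{\om_1}:=C(2^\N)$. Each of the two spaces is isomorphic to some $E_\al$ with $\al\le\om_1$, and $E_\beta$ embeds in $E_\al$ for $\beta\le\al$. So it suffices to find, for each $\beta<\om_1$, a tall ideal represented in $E_{\beta+1}$ and not in $E_\beta$. Let $c$ be the coloring of Proposition \ref{prop:c0} if $\beta=0$, and that of Proposition \ref{prop:low2} for $\beta$ otherwise. Then $\rk(c)<\om^{\beta+1}$, and $\gen{\Hom(c^\sharp)}$ is as required.
\end{proof}

\begin{coro}
The random ideal $\mc R$ contains an ideal that is generated by a coloring of $[\N]^3$ and is represented in $C(\om^\om+1)$. It contains no tall ideal represented in $c_0$.
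\end{coro}
\begin{proof}
The first statement follows from Proposition \ref{prop:sharp} and Theorem \ref{thm:repr}. By the universality of the random graph, some restriction of $\mc R$ is isomorphic to the ideal $\mc G$ of Proposition \ref{prop:c0}. Tallness and representability pass to restrictions, which gives the second statement.
\end{proof}

Corollary \ref{cor:char} describes the ideals that \emph{contain} a tall ideal represented on a countable compactum. It does not describe the represented ideals themselves, which is \cite[Question 6.20]{LOU}. We also do not know whether the passage from pairs to triples above is necessary.

\begin{question}
Does $\mc R$ contain a non-pathological $c$-coloring ideal of rank at most $2$?
\end{question}

\section{\texorpdfstring{$c_0$-saturation and Borel selectors}{c0-saturation and Borel selectors}}\label{sec:sat}

The spaces $E_\al$ are $c_0$-saturated, and the ideals in Corollary \ref{cor:char} have Borel selectors. In this section we show that neither property suffices to produce a $c$-coloring subideal, even for tall $\B$-ideals.

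\subsection{\texorpdfstring{Representation in $c_0$-saturated spaces}{Representation in c0-saturated spaces}}

We adapt the standard argument that an Orlicz function which decays fast at $0$ gives a $c_0$-saturated sequence space; see \cite[Chapter 4]{LT} and \cite{Leu}.

\begin{teo}\label{thm:sat}
Every $\B$-ideal is represented by a $1$-unconditional basis of a space in which every infinite-dimensional closed subspace contains an isomorphic copy of $c_0$.
\end{teo}
\begin{proof}
Write the ideal as $\fin(\vphi)$, where $\vphi$ is the supremum of a family $\mc W$ of measures. Adding the Dirac measures to $\mc W$ does not change the ideal, so we assume that they are in $\mc W$. Let $M(t):=te^{1-1/t}$ for $t>0$, and $M(0):=0$. This function is convex and strictly increasing, $M(1)=1$, and $M(t/2)\le e^{-1/t}M(t)$. For $v\in c_{00}$ put
\[
\varrho(v):=\sup_{\mu\in\mc W}\sum_n\mu(\{n\})M(|v(n)|),\qquad\|v\|:=\inf\{\lambda>0:\varrho(v/\lambda)\le1\}.
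\]
This is a norm, $\|v\|_\infty\le\|v\|$, and the unit vectors $(u_n)_n$ form a $1$-unconditional basis of the completion. For finite $F$, we have $\|\sum_{n\in F}u_n\|\le\lambda$ exactly when $\vphi(F)M(1/\lambda)\le1$. Hence $\B((u_n)_n)=\fin(\vphi)$.

It suffices to find $c_0$ in the closed span of each block sequence $(w_j)_j$. If $\|\cdot\|$ and $\|\cdot\|_\infty$ are equivalent on the span of some tail of $(w_j)_j$, then that tail spans a copy of $c_0$. Otherwise there is a normalized block sequence $(v_i)_{i\ge1}$ of $(w_j)_j$ with $\|v_i\|_\infty\le1/i$. Then $\varrho(v_i/2)\le e^{-i}\varrho(v_i)\le e^{-i}$. Since $\sum_ie^{-i}<1$ and the supports are disjoint,
\[
\max_i|t_i|\le\Big\|\sum_it_iv_i\Big\|\le2\max_i|t_i|
\]
for all finitely supported sequences of scalars $(t_i)_i$.
\end{proof}

\subsection{\texorpdfstring{A tall $\B$-ideal without a Borel selector}{A tall B-ideal without a Borel selector}}

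We use three facts about Polish spaces $Y$ and $Z$. Here $\mc N:=\N^\N$.
\begin{enumerate}[(D1),wide=0pt]
\item For every Borel $f:Y\to Z$ there is a Borel $g:Y\to\mc N$ such that $(f,g)$ has closed graph \cite[13.7, 14.12]{Kec}.
\item A Borel subset of $Y\times Z$ with $\sigma$-compact vertical sections has a Borel projection and a Borel uniformization \cite[18.18]{Kec}.
\item If $y\mapsto\pi_y$ is a Borel assignment of probability measures on $Z$, then a Borel set $R\con Y\times Z$ with $\pi_y(R_y)>0$ for all $y$ has a Borel uniformization \cite[18.7]{Kec}.
\end{enumerate}

\begin{defi}[The non-pathological hull]
For a compact family $\mc K\con\mc P(\N)$ containing the singletons, let $\vphi_{\mc K}$ be the supremum of all measures $\mu$ such that $\mu(H)\le1$ for every $H\in\mc K$. The \emph{hull} of $\mc K$ is the $\B$-ideal $\widehat{\mc K}:=\fin(\vphi_{\mc K})$.
\end{defi}

Clearly $\mc K\con\widehat{\mc K}$. The next lemma is a form of J. L. Kelley's duality between measures and coverings \cite{Kel}.

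\begin{lema}\label{lem:kelley}
If $k\ge1$ and $\vphi_{\mc K}(A)\le k$, then there is a Borel probability measure $\pi$ on $\mc K$ such that $\pi\{H:n\in H\}\ge1/k$ for all $n\in A$.
\end{lema}
\begin{proof}
By compactness of the space of probability measures on $\mc K$, we may assume that $A$ is finite and nonempty. Given a probability $\lambda$ on $A$, let $m:=\max_{H\in\mc K}\lambda(H)>0$. Then $\lambda/m\le\vphi_{\mc K}$, so $m\ge1/k$. Now apply the minimax theorem to the points of $A$ and the finitely many sets $H\cap A$, $H\in\mc K$.
\end{proof}

\begin{teo}\label{thm:nosel}
There is a tall non-pathological $F_\sigma$ ideal without a Borel selector.
\end{teo}
\begin{proof}
By \cite{GU}, there is a tall $F_\sigma$ ideal $\mc I$ without a Borel selector; see \cite{GV} for an explicit example. Like every $F_\sigma$ ideal, it is generated by a compact family $\mc K$ containing the singletons (see the proof of \cite[Proposition 5.3]{LOU}). The hull $\widehat{\mc K}$ contains $\mc I$, so it is tall.

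Suppose that $S$ is a Borel selector for $\widehat{\mc K}$, and put $k(X):=\lceil\vphi_{\mc K}(S(X))\rceil$. Consider the pairs $(X,\pi)$ such that $\pi\{H:n\in H\}\ge1/k(X)$ for all $n\in S(X)$. They form a Borel set whose sections are compact, and nonempty by Lemma \ref{lem:kelley}. So (D2) gives a Borel choice $X\mapsto\pi_X$. By Fatou's lemma,
\[
\pi_X\{H\in\mc K:H\cap S(X)\text{ is infinite}\}\ge1/k(X)>0 .
\]
By (D3), there is a Borel map $X\mapsto H_X\in\mc K$ with $H_X\cap S(X)$ infinite. Then $X\mapsto H_X\cap S(X)$ is a Borel selector for $\mc I$, a contradiction.
\end{proof}

\subsection{A Borel selector without a coloring}

An infinite set $X$ \emph{dominates} $w\in\mc N$ if the $n$-th element of $X$ is at least $w(n)$ for every $n$. In that case every infinite subset of $X$ dominates $w$. The points dominated by a given $X$ form a compact set. A set $B$ has \emph{density zero in} an infinite set $Y$ if it contains $o(n)$ of the first $n$ elements of $Y$.

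\begin{prop}\label{prop:avoid}
There is a Borel map $S:[\N]^\om\to[\N]^\om$ with $S(X)\con X$ and the following property. Every coloring $c:[\N]^\om\to2$ has a homogeneous set in which all the sets $S(X)$ have density zero.
\end{prop}

The homogeneous set will be the last term of a $\con^*$-decreasing transfinite sequence, each term of which dominates a record of the earlier construction. A set $X$ can then recover the sequence up to the first term that does not almost contain $X$.

\begin{proof}
Through a fixed homeomorphism, regard each $a\in2^\N$ as a pair $(T_a,\gamma_a)$ with $T_a\con\fin$ and $\gamma_a:\fin\to2$. Call $s\in T_a$ a \emph{leaf} if none of its one-point end-extensions is in $T_a$, and \emph{full} if all of them are. Say that $a$ \emph{codes} $c$ if $T_a$ is a well-founded tree, each of its nodes is a leaf or is full, and $c$ has the constant value $\gamma_a(s)$ on $[s]$ for every leaf $s$. Every coloring $c:[\N]^\om\to2$ has a code. Let $\lhd$ be the Kleene--Brouwer order on $\fin$, where sets are viewed as increasing sequences. It is a linear order that puts each set after its proper end-extensions, and it well-orders every well-founded tree.

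Fix a homeomorphism of $\mc N$ with $[\N]^\om\times2\times\mc N$, and write $A(y)$ and $i(y)$ for the first two coordinates of $y\in\mc N$. We identify families $w=(w_t)_{t\in\fin}\in\mc N^{\fin}$ with points of $\mc N$ through a bijection of $\fin\times\N$ with $\N$. When $a$ is understood, $w|s$ denotes the family that equals $w_t$ for $t\in T_a$ with $t\lhd s$, and is zero elsewhere.

\medskip
\noindent\emph{The homogeneous sets.} Call a triple $(a,s,w)$ \emph{admissible} if $s\in T_a$ is a leaf or is full, and every finite intersection of sets from
\[
\{b_a\}\cup\{A(w_t):t\in T_a,\ t\lhd s\}
\]
is infinite. This is a Borel condition. For an admissible triple we can find, in a Borel way, an infinite set $A$ and a color $i$ such that
\begin{enumerate}[a),wide=0pt]
\item $s<A\con b_a$, the set $A$ dominates $w$, and $A\con^*A(w_t)$ for all $t\in T_a$ with $t\lhd s$;
\item if $s$ is a leaf, then $i=\gamma_a(s)$;
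\item if $s$ is full, then $i(w_{s\cup\{n\}})=i$ and $A/n\con A(w_{s\cup\{n\}})$ for all $n\in A$.
\end{enumerate}
Indeed, take a greedy pseudo-intersection inside $b_a$. If $s$ is full, keep the points $n$ at which $i(w_{s\cup\{n\}})$ takes the least value that occurs infinitely often. Then thin out the set, choosing the least suitable point at each step. On the other triples use a constant value. By (D1), there is a Borel map $\Psi:2^\N\times\fin\times\mc N\to\mc N$ with closed graph whose first two coordinates are this $A$ and this $i$.

Suppose that $a$ codes $c$. By recursion along $\lhd$, define $y_s:=\Psi(a,s,y|s)$ and $A_s:=A(y_s)$ for $s\in T_a$. By induction, all these triples are admissible, the sets $A_s\con b_a$ are $\con^*$-decreasing, and $A_s$ dominates $y|s$. Conditions b) and c) give, again by induction, $c(s\cup Y)=i(y_s)$ for all $Y\in[A_s]^\om$. In particular, the last set $A_\emptyset$ is $c$-homogeneous.

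\medskip
\noindent\emph{The map $S$.} Let $R$ be the set of triples $(a,s,w)$ such that $w=w|s$, and $w_t=\Psi(a,t,w|t)$ for all $t\in T_a$ with $t\lhd s$. It is Borel, and its sections $R_{a,s}$ are closed because $\Psi$ has closed graph. If $a$ is a code and $s\in T_a$, then $R_{a,s}=\{y|s\}$.

Given $X$, first apply a Borel selector for the coloring of pairs $\{m,n\}$ by the comparability of $\tau_m$ and $\tau_n$. So we may assume that $\{\tau_n:n\in X\}$ is an antichain or a chain. In the first case put $S(X):=X$. In the second case $X\con b_a$ for a unique $a$, which is a Borel function of $X$. For each $s$, the set
\[
\{w\in R_{a,s}:\text{ some tail of $X$ dominates }w\}
\]
is $\sigma$-compact. By (D2), there is a Borel function $w(X,s)$ that chooses a point of this set if it is nonempty, and is zero otherwise. Put
\[
y^X_s:=\Psi(a,s,w(X,s)),\qquad A^X_s:=A\big(\Psi(a,s,y^X|s)\big).
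\]
If there is a $\lhd$-least $s\in T_a$ such that $X\setminus A^X_s$ is infinite, let $S(X):=X\setminus A^X_s$. Otherwise, if $X\cap A^X_\emptyset$ is infinite, let $S(X)$ consist of its elements in positions $2^j$, $j\in\N$. In the remaining case let $S(X):=X$. This defines a Borel map.

\medskip
\noindent\emph{Verification.} Let $a$ code $c$. We show that every $S(X)$ has density zero in the corresponding set $A_\emptyset$. If $X$ is an antichain or lies on another branch, then $X\cap A_\emptyset$ is finite. So let $X\con b_a$.

If $X\con^*A_t$, then a tail of $X$ dominates $y|t$. Hence $w(X,t)=y|t$ and $y^X_t=y_t$. It follows that
\begin{equation}\label{eq:recover}
A^X_s=A_s\quad\text{whenever $s\in T_a$ and $X\con^*A_t$ for all $t\in T_a$ with $t\lhd s$.}
\end{equation}
Suppose that $X\not\con^*A_s$ for some $s\in T_a$, and take the least such $s$. By \eqref{eq:recover}, $S(X)=X\setminus A_s$, which is almost disjoint from $A_\emptyset$. If there is no such $s$, then $A^X_s=A_s$ for all $s\in T_a$. In this case $S(X)$ consists of the elements of $X\cap A_\emptyset$ in positions $2^j$, so it has density zero in $A_\emptyset$.
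\end{proof}

\begin{teo}\label{thm:sel}
There is a tall non-pathological $F_\sigma$ ideal that has a Borel selector and contains no $c$-coloring ideal.
\end{teo}
\begin{proof}
Let $S$ be as in Proposition \ref{prop:avoid}. We pass to a compact family by the method of \cite{GV}. Apply (D1) to $S$, and identify $[\N]^\om\times[\N]^\om\times\mc N$ with $\mc N$. We get a closed set $F\con\mc N$, a continuous map $g$ from $F$ onto the range of $S$, and a Borel map $X\mapsto v_X\in F$ with $g(v_X)=S(X)$. Let
\[
\mc K_0:=\{H\in[\N]^\om:\text{ there is $v\in F$ such that $H\con g(v)$ and $H$ dominates }v\}.
\]
This family is closed in $[\N]^\om$. Indeed, suppose that sets $H_j\in\mc K_0$, with witnesses $v_j$, converge to an infinite set $H$. Then $(v_j)_j$ is bounded in each coordinate, and any cluster point of it is a witness for $H$.

Let $\mc K$ be the closure in $\mc P(\N)$ of $\mc K_0\cup[\N]^{\le1}$. Each member of $\mc K$ is finite or is contained in some $S(X)$. Thinning out $S(X)$ so that it dominates $v_X$ defines a Borel selector for $\mc K_0$, and hence for $\widehat{\mc K}$.

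Suppose that $\Hom(c)\con\widehat{\mc K}$ for some coloring $c$. Replacing $c$ by $c^\sharp$, we may assume that it has two colors. Let $Y$ be the homogeneous set given by Proposition \ref{prop:avoid}, and let $Y_n$ consist of its first $n$ elements. Since $Y\in\widehat{\mc K}$, Lemma \ref{lem:kelley} gives $k$ and a probability measure $\pi$ on $\mc K$ such that
\[
\int_{\mc K}\frac{\#(H\cap Y_n)}{n}\,d\pi(H)\ge\frac1k\qquad\text{for all }n\ge1 .
\]
Every $H\in\mc K$ has density zero in $Y$, so the integrals tend to $0$ by dominated convergence. This is a contradiction.
\end{proof}

\end{document}
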